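# Near-Optimal Coresets for Clustering with Missing Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the size of coresets for $(k,z)$-Clustering of $n$ points in $\mathbb R^d$ that each miss at most $j$ coordinates. Braverman, Jiang, Krauthgamer and Wu gave coresets of size $\binom{j+k}{k}\,\mathrm{poly}(j,k,d,\log n)\,\epsilon^{-2}$ and asked whether $\log n$ can be removed. We remove both $n$ and $d$. For every fixed $z\ge1$, up to a factor $\mathrm{poly}(j,k,\log\frac1\epsilon)$, the optimal size is
$$\max_{1\le r\le j}\binom{j+k-r}{k}\epsilon^{-\frac{2r}{r+1}}+\binom{j+k}{k}^{1-1/z}\epsilon^{-2},$$
and it is attained in time near-linear in $n$. For $k$-Means with any fixed $j$, we determine the optimal size up to polylogarithmic factors. For one missing value it is $\tilde\Theta(k^2\epsilon^{-1}+k^{5/3}\epsilon^{-2})$.

## 1 Introduction

We study $(k,z)$-Clustering of incomplete data. The distance from a data point to a center is measured on the coordinates that the point has, and the goal is to place $k$ centers minimizing the sum of the $z$-th powers of the distances. The cases $z=1,2$ are $k$-Median and $k$-Means. An $\epsilon$-coreset is a weighted subset of the data that preserves the cost of every center set within a factor $1\pm\epsilon$.

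For complete data, the optimal coreset size is known up to logarithmic factors and depends only on $k$ and $\epsilon$ [HHLX26]. With missing values the triangle inequality fails, and much less was known. Marom and Feldman [MF19] treated lines, and hence one missing value. For $j$ missing values, write $B=\binom{j+k}{k}$. Braverman, Jiang, Krauthgamer and Wu [BJKW21] obtained size
$$\tilde O\big(B\cdot\mathrm{poly}(j,k)\cdot(d\log n)^{1+z/2}\epsilon^{-2}\big),$$
and showed that an exponential dependence on $\min(j,k)$ is necessary. We know of no later improvement.

### 1.1 Our Results

Fix $z\ge1$. Let $N_z(j,k,\epsilon)$ be the least size that suffices for an $\epsilon$-coreset of every data set, in every dimension, with at most $j$ missing values per point.

**General parameters.** Let $\Theta^*$ hide factors polynomial in $j$, $k$ and $\log\frac1\epsilon$.

**Theorem 1.1** (see Theorems 3.1 and 5.1)**.** *For all $j,k\ge1$ and $0<\epsilon<1/2$,*
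$$N_z(j,k,\epsilon)=\Theta^*\left(\max_{1\le r\le j}\binom{j+k-r}{k}\epsilon^{-\frac{2r}{r+1}}+B^{1-1/z}\epsilon^{-2}\right).$$
*A coreset of this size can be computed with constant probability in time $\tilde O(B\,\mathrm{poly}(j,k)\,nd)+\mathrm{poly}(B,d,\log n,\epsilon^{-1})$.*

In particular, $B\epsilon^{-2}\,\mathrm{poly}(j,k,\log\frac1\epsilon)$ points always suffice. One might expect this product to be optimal, but in general it is not. For $j=k$ and $\epsilon=2^{-k}$, the true size is $B\epsilon^{-2}2^{-\Theta(\sqrt k)}$.

**$k$-Means with few missing values.** When $j$ is constant, $B$ is itself polynomial in $k$, so the exact power of $k$ matters.

**Theorem 1.2** (see Theorems 4.1 and 5.1)**.** *For every fixed $j\ge1$, all $k\ge1$ and all $0<\epsilon<1/2$,*
$$N_2(j,k,\epsilon)=\tilde\Theta\left(\max_{1\le r\le j}k^{j+1-r}(k/\epsilon)^{\frac{2r}{r+1}}+k^{1+\max\{j/2,\,2/3\}}\epsilon^{-2}\right).$$

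This is $\tilde\Theta(k^2\epsilon^{-1}+k^{5/3}\epsilon^{-2})$ for $j=1$ and $\tilde\Theta(k^3\epsilon^{-1}+k^2\epsilon^{-2})$ for $j=2$. We prove this upper bound as an existence statement. The algorithm of Theorem 1.1 comes within $\tilde O(\sqrt k)$ of it.

### 1.2 Technical Overview

We shrink the data by repeated random halving, as in discrepancy theory [MWW93]. We pair up nearby points whose missing sets lie in a sunflower with $q$ petals. A center can distinguish only a few petals, so this lowers the variance by a factor of about $q/k$.

If large sunflowers are scarce, we show that most points have unusually low sensitivity. The proof uses random coordinate subsets, as in the $(j,k,d)$-families of [BJKW21]. It counts points directly and avoids their reduction to $k$-Center, where the factor $\log n$ arises. Balancing the two cases gives the maximum over $r$.

We bound the error by chaining, which is standard for clustering coresets [CLSS22, HLW24]. The dimension-free nets combine three devices. We describe a center relative to its nearest data point, as in terminal embeddings [NN19]. We project greedily onto the span of a few data points, as in [BLST23]. Finally, we record exactly a few coordinates, chosen so that losing any other $j$ coordinates has little effect.

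For the lower bounds, we extend the set-pair instance of [BJKW21] so that it isolates one of many copies of a gadget. The parity test on a gadget, the subtraction of queries, and the layout of Gadgets 3 and 4 follow the lower bound for complete data of Hu, Huang, Li and Xu [HHLX26], which builds on [HLW24]. In Gadgets 1 and 2, the missing values alone create the hardness.

### 1.3 Additional Related Work

For $j=0$ the optimal size is $\tilde\Theta(\min\{k^{(2z+2)/(z+2)}\epsilon^{-2},\,k\epsilon^{-z-2}\})$, for all $k$ and $\epsilon$ [CLSS22, CLS+22, HLW24, HHLX26]. The geometric study of incomplete data goes back to [GLS08], and approximation schemes for $k$-Means with missing values appear in [EFG+21, CO21]. Relatives of sunflowers have also been used in code sparsification [LMW26].

## 2 Preliminaries

For $x\in(\mathbb R\cup\{?\})^d$, let $M_x$ be its set of missing coordinates and $I_x=[d]\setminus M_x$. We call $x$ a *$j$-point* if $|M_x|\le j$. Write $\|v\|_I=(\sum_{t\in I}v_t^2)^{1/2}$ and $\mathrm{dist}(x,y)=\|x-y\|_{I_x\cap I_y}$.

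A *center set* is a nonempty $C\subset\mathbb R^d$ with $|C|\le k$. Requiring $|C|=k$ changes nothing, since distant centers can be added.

**Definition 2.1.** For a multiset $X$ with weights $w$, let $\mathrm{cost}(X,C)=\sum_xw_x\,\mathrm{dist}^z(x,C)$. An *$\epsilon$-coreset* is a subset $S\subseteq X$ with positive weights such that $\mathrm{cost}(S,C)\in(1\pm\epsilon)\,\mathrm{cost}(X,C)$ for every center set $C$.

Throughout,
$$S_r=k\binom{j+k-r}{k}\quad(0\le r\le j),\qquad S_{j+1}=\frac k{k+1},\qquad \alpha=\max\Big\{1,\frac12+\frac1z\Big\}.$$

Sets form a *sunflower* with core $T$ if they all contain $T$ and their remainders, the *petals*, are disjoint. We use two classical facts.

- Any family of more than $i!(q-1)^i$ distinct $i$-sets, $i\ge 1$, contains a sunflower with $q$ members [ER60].
- Two decreasing events of independent bits are nonnegatively correlated [Har60].

Constants may depend on $z$, and also on $j$ when $j$ is declared fixed.

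## 3 Coresets

**Theorem 3.1.** *Every finite set of $j$-points has an $\epsilon$-coreset of size $m_0\cdot\mathrm{poly}(j,\log\frac k\epsilon)$, where*
$$m_0=\max_{1\le r\le j}S_r\,(k/\epsilon)^{\frac{2r}{r+1}}+k^\alpha S_0^{1-1/z}\epsilon^{-2}.$$
*It can be computed with constant probability in the time stated in Theorem 1.1.*

We may assume $|M_x|=j$ for all $x$. To arrange this, append $j$ coordinates on which each point is missing or zero as needed, and restrict attention to centers that vanish there.

We first describe one round. Its input is a multiset $X$ of $m$ points whose weights are powers of two. In Sections 3 and 4, $\lesssim$ hides a factor $\mathrm{poly}(j,\log m)$. Put
$$\Lambda=c_0j^3\log m,\qquad L_r=\frac m{\Lambda S_r},\qquad q_r=\frac{L_r^{1/r}}{j^2}\quad(r\ge1),$$
where $c_0$ is a large constant. Assume that $m$ is large enough that $L_0\ge2$.

Let $A$ be an optimal center set for $X$, of cost $\mathrm{OPT}$. It splits $X$ into at most $k$ *clusters*, and is used only in the analysis. Put $\Delta^*=2^{z+2}\mathrm{OPT}/m$. Given a threshold $\Delta\ge0$, let $\rho_x=(\Delta/w_x)^{1/z}$.

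**Definition 3.1.** A point $y\in X$ is a *neighbor* of $x$ if $w_y\ge w_x$ and $\mathrm{dist}(x,y)\le\rho_x$. It is a *twin* of $x$ if also $M_y=M_x$. Let $\Gamma_x$ and $\Gamma_x^=$ be the sets of neighbors and twins. Both contain $x$.

The point $x$ is *$L$-supported* if $|\Gamma_x|\ge m/(4k)$ and, for every $K\subseteq I_x$ with $|K|\le k$, the neighbors $y$ with $K\subseteq I_y$ have total weight at least $Lw_x$.

A *flower* is a set of points of equal weight whose missing sets form a sunflower, and which all satisfy $\mathrm{dist}(x,b)\le2\rho_x$ for a common $b\in\mathbb R^d$.

A *plan* is either a collection of single points or a collection of disjoint pairs of points of equal weight. To execute it, draw an independent uniform sign $\chi_e$ for each member $e$. Multiply the weight of a single point by $1+\chi_e$, and the two weights in a pair by $1+\chi_e$ and $1-\chi_e$. The *error* $\eta$ is the supremum over $C$ of the relative change in cost.

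The next two lemmas are proved in Sections 3.1 and 3.2.

**Lemma 3.2.** *In time $\mathrm{poly}(m,d)$, with probability at least $1-m^{-3}$, one can find $\Delta\le\Delta^*$ and a plan with at least $m/\Lambda$ members, of one of these types:*

- *(P0) pairs of $L_0$-supported twins;*
- *(P1) pairs of $L_1$-supported twins;*
- *(P2) pairs of $L_r$-supported points inside disjoint flowers of size at least $q_r\ge4k$, for some $1\le r\le j$;*
- *(P3) single $L_r$-supported points, where $r=j+1$, or $1\le r\le j$ and $q_r<4k$.*

**Lemma 3.3.** *Let $\Delta\le\Delta^*$, and let all points of a plan be $L$-supported. With probability at least $1-m^{-3}$ the following hold.*

1. *For single points and $L\le m$, we have $\eta^2\lesssim k/L$.*
2. *For pairs inside disjoint flowers of size at least $q\ge4k$, and $L\le m/k$, we have*
$$\eta^2\lesssim\frac{k^2}{qL}+\frac{k^\alpha(m/L)^{1-1/z}}m.$$
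*For pairs of twins, this holds without the first term.*

*Proof of Theorem 3.1.* By Lemma 3.3, plans of types (P1)–(P3) have
$$\eta^2\lesssim\max_{1\le r\le j}k^2\Big(\frac{S_r}m\Big)^{1+1/r}+\frac{k^\alpha S_1^{1-1/z}}m. \tag{1}$$
For type (P0) the same holds with $S_0$ in the last term. Hence $\eta^2\lesssim\epsilon^2m_0/m$ whenever $m\ge m_0$.

After replacing $\chi$ by $-\chi$ if necessary, a round deletes at least $m/(2\Lambda)$ points. The weights remain powers of two. Repeat until $m\le m_0(2j\log m_0)^{c}$, for a large constant $c$. Since $m_0\ge S_0$, the assumption $L_0\ge2$ holds throughout.

Each dyadic range of $m$ takes $O(\Lambda)$ rounds. So the errors sum to at most $\epsilon/10$, and the failure probabilities sum to a small constant. Since $\log m_0=O(j\log\frac k\epsilon)$, the size is as claimed.

For the running time, first apply [BJKW21, Theorem 3.1] with error $\epsilon/10$. With constant probability it returns a coreset of size $\mathrm{poly}(B,d,\log n,\epsilon^{-1})$, in time $\tilde O(B\,\mathrm{poly}(j,k)\,nd)$ plus a term near-linear in that size. Round each weight, within $1\pm\epsilon/10$, to a sum of $O(\log\frac1\epsilon)$ powers of two, and split the point into copies accordingly. Then run the rounds above. ∎

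### 3.1 Proof of Lemma 3.2: Finding a Plan

We try the values $\Delta=w_x\mathrm{dist}^z(x,y)$, for $x,y\in X$, in increasing order. For each value and each residue modulo $\lceil\log_2m\rceil$ we run Algorithm 1. We stop at the first proposed plan with at least $m/\Lambda$ members.

**Algorithm 1.**

1. Let $W$ consist of the points with at least $m/(4k)$ neighbors and with $\log_2w_x$ in the given residue class.
2. Among the points of $W$ with at least $L_0$ twins, find a maximal matching of equal-weight twins. Propose it, and delete its points from $W$.
3. For $r=1,\dots,j+1$:
   - (a) Delete from $W$ the points rejected by test $r$, described below.
   - (b) If $r=1$, find a maximal matching of equal-weight twins in $W$. Propose it, and delete its points.
   - (c) If $r=j+1$ or $q_r<4k$, propose the single points of $W$ and end this run.
   - (d) Remove from $W$ flowers of size at least $q_r$, for as long as the search below finds one. Pair up the points of each flower, leaving at most one, and propose these pairs.

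Two weights in $W$ are either equal or differ by a factor of at least $m$.

**The search.** Take two equal-weight neighbors $x_0,x_1\in W$, and let $T=M_{x_0}\cap M_{x_1}$. Among their common neighbors $y\in W$ of the same weight with $M_y\supsetneq T$, choose a maximal family with disjoint sets $M_y\setminus T$. This is a flower: let $b$ agree with $x_0$ on $I_{x_0}$ and with $x_1$ on $M_{x_0}\setminus T$. Try all pairs $x_0,x_1$.

Suppose $Q\ge2$ mutual neighbors have distinct missing sets that form a sunflower. Starting from two of them, the search finds a flower of size at least $Q/j$, because the chosen petals must meet all $Q$ petals.

**Regular points.** Call $x$ *regular* if $w_x\mathrm{dist}^z(x,A)\le4\mathrm{OPT}/m$. At least $3m/4$ points are regular. The largest candidate $\Delta\le\Delta^*$ defines the same neighbors as $\Delta^*$, and we call it the *good* threshold. For this threshold, if $x,y$ are regular points of one cluster and $w_y\ge w_x$, then $y\in\Gamma_x$.

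For regular $x\in W$, let $n_i(x)$ count the regular $y\in W$ that have the same cluster and weight as $x$ and satisfy $|M_y\setminus M_x|=i$.

**The test.** Fix $r$, and put
$$p=S_r/S_{r-1}\ge\frac1{k+1},\qquad \tau=2(j+1)p^{r-1}L_{r-1}=2(j+1)p^rL_r.$$
With $i=j-r+1$, we have
$$k\,p^{-i}(1-p)^{-k}\le4jS_{r-1}. \tag{2}$$
For $i=0$ this follows from $(1+1/k)^k\le e$. For $i\ge1$ we have $p=i/(i+k)$. Then $\mathrm{Bin}(i+k,p)$ has mean and mode $i$, so by Markov's inequality it equals $i$ with probability at least $1/(4i)$. This gives (2).

Let $J$ contain each coordinate independently with probability $p$. A point $y\in W$ *appears* if $M_y\subseteq J$. An equal-weight neighbor $y$ of $x$ is *far* if $|M_y\setminus M_x|\ge r$. Let $E_x$ be the event that no heavier neighbor of $x$ appears and at most $\tau$ far neighbors appear. Put $\pi_x=\Pr[E_x\mid x\text{ appears}]$.

Test $r$ estimates $\pi_x$ by sampling. It accepts if $\pi_x\le(1-p)^k/4$ and rejects if $\pi_x\ge(1-p)^k/2$. By (2), $\mathrm{poly}(m)$ samples make all tests correct with probability $1-m^{-3}$.

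**Lemma 3.4.** *Every accepted point is $L_r$-supported. Moreover, suppose that the threshold is good and*
$$\sum_{i<r}p^in_i(x)\le\tau/2\quad\text{for all regular }x\in W. \tag{3}$$
*Then $O(j^2m/\Lambda)$ regular points are rejected.*

*Proof.* Suppose $K$ witnesses that $x\in W$ is not $L_r$-supported. Since $L_r\le m$, no heavier neighbor $y\in W$ has $K\subseteq I_y$, and fewer than $L_r$ equal-weight neighbors do. Given that $x$ appears, $J$ avoids $K$ with probability $(1-p)^k$. In that case only points with $K\subseteq I_y$ appear, and the expected number of far ones is at most $p^rL_r\le\tau/2$. Thus $\pi_x\ge(1-p)^k/2$, and $x$ is rejected.

For the second claim, let $E'_x$ be the event that at most $\tau$ of the points counted by $n_0(x),\dots,n_{r-1}(x)$ appear. Given that $x$ appears, $E'_x$ has probability at least $1/2$, by (3). Both $E_x$ and $E'_x$ are decreasing. So for a rejected regular $x$,
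$$\Pr[x\text{ appears},\,E_x,\,E'_x]\ge p^j(1-p)^k/8.$$

Now fix $J$ and a cluster. If this event holds for $x$, then $x$ has the largest weight among the regular points of the cluster that appear, and at most $2\tau$ of those have that weight. So the event holds for at most $2\tau k$ points in total. Taking expectations, at most $16\tau k\,p^{-j}(1-p)^{-k}$ regular points are rejected. By (2), this is $O(j^2m/\Lambda)$. ∎

*Proof of Lemma 3.2.* Every proposed plan has one of the four types. It remains to show that some run with the good threshold succeeds.

In each cluster, the $i$-th heaviest regular point has at least $i$ neighbors. So at least $m/2$ regular points have $m/(4k)$ neighbors or more. For some residue, $W$ therefore starts with $\Omega(m/\log m)$ regular points. Consider that run.

After Step 2 we have $n_0(x)<L_0$, which gives (3) for $r=1$. After Step 3(b), regular points of the same cluster and weight have distinct missing sets. After Step 3(d) in iteration $r$, they contain no sunflower with more than $jq_r$ members. Apply the sunflower lemma for each value of $M_x\cap M_y$ to get
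$$n_i(x)\le\binom ji\,i!\,(jq_r)^i\le L_r^{i/r}.$$
Here $L_r^{1/r}\ge4k\ge1/p$, where $p$ is the parameter of test $r+1$. Hence $\sum_{i\le r}p^in_i(x)\le(j+1)p^rL_r$, which is (3) for $r+1$.

An unsuccessful proposal deletes $O(m/\Lambda)$ points. With Lemma 3.4, the run deletes $O(j^3m/\Lambda)$ regular points before it ends in Step 3(c). For large $c_0$, at least $m/\Lambda$ points remain, so that last proposal succeeds. ∎

### 3.2 Proof of Lemma 3.3: The Error of a Plan

Center sets of cost zero incur no error. Fix $C$ with $F=\mathrm{cost}(X,C)>0$, and write
$$f(x)=\mathrm{dist}(x,C),\qquad U_x=\frac{w_xf(x)^z}F,\qquad \mu_x=U_x+\frac1m,\qquad R_x=m^{-1/z}\mu_x^{1-1/z}.$$
We view $\mu$ as a measure on $X$ of total mass $2$. Since $\Delta/F=O(1/m)$, changing $f(x)$ by $O(\rho_x)$ changes $U_x$ by $O(R_x)$. Also $\mu_x=O(\mu_y)$ for every twin $y$ of $x$.

**Lemma 3.5.** *Let $x$ be $L$-supported. If $L\le m$, then $\mu_x\lesssim1/L$. If $L\le m/k$, then $\mu(\Gamma_x)\gtrsim\max\{1/k,\,L\mu_x\}$.*

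*Proof.* Since $1/(4k)\le\mu(\Gamma_x)\le2$, it suffices to show $L\mu_x\lesssim\mu(\Gamma_x)+L/m$. This is clear if $f(x)\le2\sqrt{j+1}\,\rho_x$.

Otherwise, form $K$ by choosing, for each $c\in C$, a coordinate $t\in I_x$ that maximizes $|x_t-c_t|$. A neighbor $y$ with $K\subseteq I_y$ has this coordinate and misses at most $j$ others. Hence
$$\mathrm{dist}(y,c)\ge\frac{\mathrm{dist}(x,c)}{\sqrt{j+1}}-\rho_x\ge\frac{f(x)}{2\sqrt{j+1}}.$$
Such neighbors have total weight at least $Lw_x$, so $\mu(\Gamma_x)\gtrsim LU_x$. ∎

The following lemma is proved in Section 3.3.

**Lemma 3.6** (Nets)**.** *For every power of two $s\in[j,m]$, there is a map $C\mapsto\tilde U\in\mathbb R^X$ whose range $\mathcal N_s$ satisfies $\log|\mathcal N_s|\lesssim ks$, such that for all $C$ and $x$:*

- *(a) $|\tilde U_x-U_x|=O(\sqrt{j/s}\;\mu_x)$;*
- *(b) $|\tilde U_x-U_x|\lesssim R_x/\sqrt s+\mu_x/(s\sqrt{\mu(\Gamma_x)})$;*
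- *(c) $|\tilde U_x-U_x|\lesssim R_x/\sqrt s$ if $\mu(\Gamma^=_x)\ge1/s$.*

Call $C,C'$ *$s$-equivalent* if they have the same $\tilde U$. By (a), there is a power of two $s_0=O(j)$ such that, for $s\ge s_0$, equivalent center sets have the same values $\mu_x$ up to a factor $2$. Below, $s$ ranges over the powers of two in $[s_0,m]$.

Let $v(C)$ have entry $U_x$ for a single point $x$ of the plan, and $U_x-U_{x'}$ for a pair $(x,x')$. Then $\eta=\sup_C|\langle\chi,v(C)\rangle|$.

**Lemma 3.7** (Chaining)**.** *Suppose $\|v(C)\|\le\sigma$ for all $C$, and $\|v(C)-v(C')\|\le\sigma/\sqrt s$ for all $s$ and all $s$-equivalent $C,C'$. Then $\eta^2\lesssim k\sigma^2$ with probability at least $1-m^{-3}$.*

*Proof.* Fix a representative of each equivalence class, and let $C_s$ represent the class of $C$. Expand $v(C)$ into $v(C_{s_0})$, the increments $v(C_{2s})-v(C_s)$, and a remainder. The remainder has $\ell_1$-norm at most $\sqrt2\sigma$.

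The increments at level $s$ have norm at most $2\sigma/\sqrt s$, and the logarithm of their number is $\lesssim ks$. By Hoeffding's inequality and a union bound, all their inner products with $\chi$ are $\lesssim\sqrt k\sigma$ in absolute value. The same holds for the vectors $v(C_{s_0})$. Sum over the $O(\log m)$ levels. ∎

*Proof of Lemma 3.3.* For single points, Lemmas 3.5 and 3.6(a) give $\sigma^2\lesssim\sup_C\sum_x\mu_x^2\lesssim1/L$, where the sum is over the plan.

For a pair $e=(x,x')$, put $\mu_e=\mu_x+\mu_{x'}$ and $R_e=m^{-1/z}\mu_e^{1-1/z}$. We claim that there are $V_e\ge0$ with
$$|v_e(C)|\le V_e+O(R_e),\qquad\sum_eV_e=O(k/q). \tag{4}$$
For twins this holds with $V_e=0$.

Consider a flower $G$ with core $T$, common point $b$ and weight $w$. Put $g(x)=\min_{c\in C}\|b-c\|_{I_x}$ and $g_T=\min_{c\in C}\|b-c\|_{[d]\setminus T}$. Then $|f(x)-g(x)|\le2\rho_x$. Let $\lambda_x$ be the largest fraction of $\|b-c\|^2_{[d]\setminus T}$, over $c\in C$, that lies on the petal of $x$. The petals are disjoint, so $\sum_x\lambda_x\le k$. Moreover,
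$$(1-\lambda_x)g_T^2\le g(x)^2\le g_T^2.$$
Since $|G|\ge q\ge4k$, at least half of the points have $\lambda_x\le1/2$. Therefore
$$\sum_{x\in G}w\,(g_T^z-g(x)^z)=O(k)\,wg_T^z=O(k/q)\sum_{x\in G}w\,g(x)^z=O(k/q)\,F\mu(G).$$
This proves (4) with $V_e=w\,|g(x)^z-g(x')^z|/F$.

Put $D_e=\min\{\sqrt k\,\mu_e,\sqrt{\mu_e/L}\}$. By Lemma 3.5, $R_e\le\mu_e\lesssim D_e\lesssim1/L$. For $s$-equivalent $C,C'$, Lemmas 3.5 and 3.6(b), together with (4), give
$$|v_e(C)-v_e(C')|\lesssim\min\Big\{\frac{R_e}{\sqrt s}+\frac{D_e}s,\ R_e+V_e(C)+V_e(C')\Big\}.$$
Consequently,
$$s\,|v_e(C)-v_e(C')|^2\lesssim D_e\,\big(R_e+V_e(C)+V_e(C')\big).$$
Likewise $v_e(C)^2\lesssim D_e(R_e+V_e(C))$. The terms containing $V_e$ sum to $\lesssim k/(qL)$.

For the remaining terms we use $D_e\lesssim k^{\alpha-1}\mu_e^{1/z}L^{1/z-1}$. For $z\le2$, this is the geometric mean of the two bounds defining $D_e$, with weights $2/z-1$ and $2-2/z$. For $z\ge2$, it follows from the second bound and $\mu_e\lesssim1/L$. Hence $\sum_eD_eR_e\lesssim k^{\alpha-1}(m/L)^{1-1/z}/m$, and Lemma 3.7 finishes the proof. ∎

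### 3.3 Proof of Lemma 3.6: Dimension-Free Nets

Let $\mathcal M=\bigcup_xM_x$, so $|\mathcal M|\le jm$. The *top $i$ coordinates of $y-y'$* are the $\lceil i\rceil$ coordinates in $\mathcal M\cap I_y\cap I_{y'}$ with the largest $|y_t-y'_t|$, or all of them if there are fewer. If $t\in\mathcal M\cap I_y\cap I_{y'}$ is not among the top $|E|+i$, where $E\subseteq[d]$ is arbitrary, then
$$|y_t-y'_t|\le i^{-1/2}\,\|y-y'\|_{(I_y\cap I_{y'})\setminus E}. \tag{5}$$

**Frames.** For $c\in C$, let $o=o(c)$ be a point of $X$ nearest to $c$. A *frame* for $c$ is a pair $(Y,H)$ with
$$o\in Y\subseteq X\cup A,\qquad\bigcup_{y\in Y}M_y\subseteq H\subseteq\mathcal M,\qquad|Y|+|H|\lesssim s,$$
such that $H$ contains the top $s$ coordinates of $c-o$. Define
$$\gamma_x(c)=\min_{y\in Y}\big(\|x-y\|_{I_x\setminus H}+\|y-o\|_{M_x\setminus H}\big).$$
Write $\delta=\mathrm{dist}(x,c)$. Taking $y=o$ shows $\gamma_x(c)\le2\delta$. Enlarging a frame can only decrease $\gamma_x(c)$. We first construct $\tilde U$ from arbitrary frames.

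**Approximating one center.** Let $\xi$ equal $c-o$ outside $H$ and zero on $H$. Then $\|\xi\|\le\mathrm{dist}(o,c)\le\delta$ for every $x\in X$. For $x\in X\cup A$, let $\psi_x$ equal $x-o$ on $I_x\setminus H$ and zero elsewhere.

Start with the span of $\{\psi_y:y\in Y\}$, and let $\Pi$ denote the orthogonal projection onto the current span. While some $x\in X$ satisfies
$$|\langle\psi_x,\xi-\Pi\xi\rangle|>s^{-1/2}\,\|\xi\|\,\|\psi_x-\Pi\psi_x\|,$$
add $\psi_x$ to the span. Each step raises $\|\Pi\xi\|^2$ by more than $\|\xi\|^2/s$, so there are at most $s$ steps. Now set
$$Q_x(c)=\|x-c\|^2_{I_x\cap H}+\|\psi_x\|^2-2\langle\psi_x,\Pi\xi\rangle+\|\xi\|^2.$$
Then
$$Q_x(c)-\delta^2=2\langle\psi_x,\xi-\Pi\xi\rangle+\|\xi\|_{M_x}^2.$$
We have $\|\psi_x-\Pi\psi_x\|\le\gamma_x(c)$, and (5) gives $\|\xi\|^2_{M_x}\le j\delta^2/s$. So $\tilde\delta=\max\{Q_x(c),0\}^{1/2}$ satisfies
$$|\tilde\delta-\delta|\le2\gamma_x(c)/\sqrt s+j\delta/s.$$
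The last term is absent if $M_x\subseteq H$.

**The net.** Let $\tilde f(x)$ be the minimum of $\tilde\delta$ over $c\in C$. Note that $\tilde f(x)\le6f(x)$. Let $\tilde U_x$ be $\min\{1,w_x\tilde f(x)^z/F\}$, rounded down to a multiple of $m^{-2}$. If $\gamma_x(c)\le\beta+\beta'\,\mathrm{dist}(x,c)$ for all $c\in C$, then
$$|\tilde U_x-U_x|=O\left(\frac{w_xf(x)^{z-1}\beta}{F\sqrt s}+\frac{\beta'U_x}{\sqrt s}+\frac{jU_x}s+\frac1{m^2}\right). \tag{6}$$
The third term is absent if $M_x\subseteq H$ in all frames. Taking $\beta=0$ and $\beta'=2$ proves (a).

To count the vectors $\tilde U$, fix $o$, $H$ and the spanning points for every center. The logarithm of the number of choices is $\lesssim ks$. Each $Q_x(c)$ is now an affine function of $\lesssim s$ real parameters: $c_t$ and $c_t^2$ for $t\in H$, the number $\|\xi\|^2$, and the coefficients of $\Pi\xi$. Treat $F^{2/z}$ as one more parameter.

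The vector $\tilde U$ is determined by the signs of the at most $km^3$ affine functions
$$Q_x(c)-\big(i/(m^2w_x)\big)^{2/z}F^{2/z},\qquad i\in[m^2].$$
An arrangement of $a$ hyperplanes in $\mathbb R^b$ has $(2a)^{O(b)}$ faces. Hence $\log|\mathcal N_s|\lesssim ks$.

**Choosing the frames.** For each power of two $N\le s$, choose $Y_N\subseteq X$ of size $O(N\log m)$ that meets every set $\Gamma_x$ or $\Gamma^=_x$ of $\mu$-mass at least $1/N$. A random sample from $\mu/2$ works. Let $Y=\{o\}\cup\bigcup_NY_N$. Put in $H$, besides the required coordinates, the top $j+s/N$ coordinates of $y-o$ for each $y\in Y_N$. The frame has size $O(js\log^2m)$.

If $\mu(\Gamma_x)<1/s$, then (b) follows from (a). Otherwise there is $y\in Y_N\cap\Gamma_x$ with $N\le2/\mu(\Gamma_x)$. Outside $M_x$, the distance between $y$ and $o$ is at most $\rho_x+2\delta$. So (5) gives
$$\gamma_x(c)\le\rho_x+\sqrt{jN/s}\,(\rho_x+2\delta),$$
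and (6) yields (b).

Under the hypothesis of (c), $Y$ contains a twin of $x$. Then $M_x\subseteq H$ and $\gamma_x(c)\le\rho_x$, and (6) yields (c). ∎

## 4 Optimal Coresets for $k$-Means

In this section $z=2$ and $j$ is fixed, so $S_r=\Theta(k^{j+1-r})$.

**Theorem 4.1.** *The upper bound in Theorem 1.2 holds.*

By (1), plans of types (P1)–(P3) are already good enough. We only need a replacement for type (P0).

Take $\Delta=\Delta^*$, take the residue used in the proof of Lemma 3.2, and keep only regular points in $W$. A *class* is a maximal subset of $W$ with a common cluster, weight and missing set. It is *large* if it has at least $L_0$ points.

**Lemma 4.2.** *If the large classes contain at least $m/\Lambda$ points, then some plan with $\gtrsim m$ pairs has, with probability at least $1-m^{-3}$,*
$$\eta^2\lesssim k\,(k^{j/2}+k^{(j+1)/3})/m.$$

*Proof of Theorem 4.1.* If Lemma 4.2 applies, use its plan. Otherwise, delete the large classes in place of Step 2 of Algorithm 1. The proof of Lemma 3.2 then yields a plan of type (P1), (P2) or (P3). Iterate as in Theorem 3.1, noting that $(j+1)/3\le\max\{j/2,2/3\}$ for integers $j\ge1$. ∎

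*Proof of Lemma 4.2.* **The plan.** Drop one point from each large class of odd size. Merge the large classes that share a cluster and a missing set, and call the results *atoms*. For some $\ell\ge L_0/2$, the number $\nu$ of atoms with size in $[\ell,2\ell)$ satisfies $\nu\ell\gtrsim m$.

Let $q$ be the largest integer with $k\,j!\,(q-1)^j\le\nu/2$. By the sunflower lemma, at least half of these atoms can be grouped into disjoint *bunches*. A bunch consists of $q$ atoms of one cluster whose missing sets form a sunflower. Since $\nu\le m/\ell\lesssim k^{j+1}$,
$$q\lesssim k,\qquad Z:=\frac m{q\ell}\lesssim\frac\nu q\lesssim kq^{j-1}\lesssim k^j.$$

In a bunch $G$, take a median weight of each atom, and let $w_G$ be a median of these $q$ numbers. In every atom whose median is at most $w_G$, pair up the points of weight at most that median, class by class. This gives $\gtrsim m$ pairs of twins. Each paired point $x$ has at least $\ell/2$ twins, so $\mu(\Gamma^=_x)\gtrsim\ell\mu_x$.

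**A sharper net.** We will enlarge the frames of Section 3.3 so that every paired point satisfies
$$s\,(\tilde U_x-U_x)^2\lesssim\mu_x\Big(\frac1m+\frac1{sq\ell}+\frac{\mu_x}q+\frac{k\mu_x}{qs}\Big). \tag{7}$$
Lemma 3.6 remains valid for enlarged frames.

We first check that (7) suffices. Either Lemma 3.6(c) applies to $x$, or $\mu_x\lesssim1/(s\ell)$. In both cases,
$$s\,(\tilde U_x-U_x)^2\lesssim\frac{\mu_x}m\Big(1+\frac Zs+\frac{kZ}{s^2}\Big).$$
Twins also satisfy $v_e(C)^2\lesssim\mu_e/m$. So Lemma 3.7 applies with
$$\sigma^2\lesssim\frac1m\max_s\min\Big\{s,\ 1+\frac Zs+\frac{kZ}{s^2}\Big\}\lesssim\frac{\sqrt Z+(kZ)^{1/3}}m,$$
as required.

It remains to prove (7). For $s<k/q$ it follows from Lemma 3.6(a), so assume $s\ge k/q$.

**Cheap atoms.** Fix $C$ and a bunch $G$, whose cluster has center $a\in A$. Let $G^+$ be its set of points of weight at least $w_G$. These are neighbors of every paired point of $G$. At least $q/2$ atoms have at least $\ell/2$ points in $G^+$, so $\mu_G:=\mu(G^+)\ge q\ell/(4m)$. Put
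$$\lambda^2=\frac{16F\mu_G}{q\ell w_G}.$$
By regularity, every point of $G^+$ is within $\lambda$ of $a$. By averaging, at least $q/4$ atoms contain a point $y_i\in G^+$ with $f(y_i)\le\lambda$. Let $P_i$ be the petal of $y_i$, and let $c_i\in C$ be its nearest center. Then $\|a-c_i\|_{I_{y_i}}\le2\lambda$.

If a paired point $x\in G$ has $f(x)\le4\lambda+\rho_x$, then $\mu_x\lesssim\mu_G/(q\ell)$, and Lemma 3.6(b) gives (7). Otherwise call $x$ and $G$ *hard*.

A hard point $x$ does not share its atom with any $y_i$, so $P_i\subseteq I_x$ for all $i$. In a hard bunch the centers $c_i$ are distinct, since a repeated one would be within $4\lambda$ of $a$ outside the core. In particular $q\le4k$.

**Enlarging the frame.** Fix $c\in C$, and let $o=o(c)$. In each hard bunch, mark the half of the indices $i$, rounded up, with the smallest $\|a-o\|_{P_i\cap I_o}$. By random sampling, some $C^\circ\subseteq C$ of size $O((k/q)\log m)$ contains a center $c_i$ with a marked index from every hard bunch. Fix one such $i$ for each hard bunch, and put $o'=o(c_i)$. Make two kinds of additions.

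- For every $c'\in C^\circ$, add $o(c')$ to $Y$. Add to $H$ the set $M_{o(c')}$ and the top $2j+sq/k$ coordinates of $o(c')-o$.
- For every hard bunch with $\mu_G\ge1/s$, add $a$ to $Y$. Add to $H$ the top $j+s\mu_G$ coordinates of $a-o'$.

The frame still has size $\lesssim s$, because $s\ge k/q$ and $\sum_G\mu_G\le2$.

Let $x$ be hard and $\delta=\mathrm{dist}(x,c)$, so $\delta>4\lambda+\rho_x$. We have
$$\|a-o\|_{I_x\cap I_o}\le3\delta,\qquad\|a-o'\|_{I_{y_i}\cap I_{o'}}\le3\lambda.$$
Since $i$ is marked, the first bound gives $\|a-o\|_{P_i\cap I_o}=O(\delta/\sqrt q)$. Together, the two bounds show that $o'$ and $o$ are within $4\delta$ outside $M_x\cup M_{y_i}$. By (5), $|o'_t-o_t|\le4\delta\sqrt{k/(qs)}$ for all $t\in\mathcal M\setminus H$.

If $\mu_G<1/s$, take $y=o'$ in the definition of $\gamma_x(c)$:
$$\gamma_x(c)\le\rho_x+3\lambda+\|a-o\|_{P_i\setminus H}+\|o-o'\|_{P_i\setminus H}+\|o'-o\|_{M_x\setminus H}.$$
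If $\mu_G\ge1/s$, take $y=a$ and apply (5) to $a-o'$:
$$\gamma_x(c)\le\rho_x+3\lambda\sqrt{j/(s\mu_G)}+\|o'-o\|_{M_x\setminus H}.$$
In both cases,
$$\gamma_x(c)\lesssim\rho_x+\frac\lambda{\sqrt{s\mu_G}}+\delta\Big(\frac1{\sqrt q}+\sqrt{\frac k{qs}}\Big).$$
Finally, $w_x\lambda^2/(F\mu_G)\le16/(q\ell)$, so (6) gives (7). ∎

## 5 Lower Bounds

In this section, $\gtrsim$ and $\lesssim$ hide a factor $\mathrm{poly}(j,\log\frac k\epsilon)$.

**Theorem 5.1.** *For all $1\le r\le j$, $k\ge1$ and $0<\epsilon<1/2$:*

1. *$N_z(j,k,\epsilon)\gtrsim S_r(k/\epsilon)^{2r/(r+1)}$, provided that $r=1$ or $j$ is fixed;*
2. *$N_z(j,k,\epsilon)\gtrsim S_r\,\epsilon^{-2r/(r+1)}$;*
3. *$N_z(j,k,\epsilon)\gtrsim kS_1^{1-1/z}\epsilon^{-2}$;*
4. *$N_2(1,k,\epsilon)\gtrsim k^{5/3}\epsilon^{-2}$.*

With Theorems 3.1 and 4.1, this proves Theorems 1.1 and 1.2. For $k=1$, all four parts follow from the $\tilde\Omega(\epsilon^{-2})$ lower bound for complete data [HHLX26]. So assume $k\ge2$.

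### 5.1 Isolating and Testing a Gadget

A *gadget* consists of a set $G$ of $r$-points and a set $O$ of centers such that $\mathrm{dist}(x,O)$ has the same value $\rho$ for all $x\in G$. A *query* is a set $Q$ of at most $h$ centers with $\rho\le\mathrm{dist}(x,Q)\le1$ for all $x\in G$. We give weight zero to points outside a coreset.

**Lemma 5.2.** *Let $a\ge1$ and $b\ge0$ be integers with $(a-1+b)|O|+h\le k$. Put $\nu=a\binom{j-r+b}b$, and assume $\nu\rho^z\le1$. There is a set of $j$-points, made of $\nu$ copies of $G$, such that the weights $w$ of any $\epsilon$-coreset satisfy*
$$\Big|\sum_{x\in G}(w_x-1)\big(\mathrm{dist}^z(x,Q)-\mathrm{dist}^z(x,Q')\big)\Big|\le4\epsilon|G| \tag{8}$$
*on every copy and for all queries $Q,Q'$.*

*Proof.* Index the copies by pairs $(i,K)$, where $i\in[a]$ and $K$ is a $b$-subset of $[j-r+b]$. Prefix each point of copy $(i,K)$ with a coordinate equal to $i$, and with $j-r+b$ coordinates that are zero on $K$ and missing elsewhere.

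To isolate copy $(i,K)$, use the centers
$$(i',0,o)\quad(i'\ne i,\ o\in O),\qquad(i,e_t,o)\quad(t\in K,\ o\in O),\qquad(i,0,c)\quad(c\in Q).$$
A point $x$ of this copy pays $\mathrm{dist}^z(x,Q)$. Every other point pays exactly $\rho^z$, because each copy $(i,K')$ with $K'\ne K$ misses some $t\in K$. The total cost is at most $2|G|$. Subtract the coreset guarantees for $Q$ and $Q'$. ∎

Except in Gadget 4, we use $O=\{0\}$ and
$$a=\lceil k/(4j)\rceil,\qquad h=a+1,\qquad b=k-2a.$$
Then $S_r\ge\nu\gtrsim S_r$. Indeed, the ratio of the two binomial coefficients is at most $\prod_{l=b+1}^k(1+j/l)$. This is at most $(j+1)^2$ if $a=1$, and at most $e^4$ otherwise.

Take $G=\{0\}$, $r=0$ and a query at distance $1$. Only the isolated copy has positive cost, so every copy must be kept. Thus
$$N_z(j,k,\epsilon)\gtrsim S_0. \tag{9}$$

To test larger gadgets, we use a theorem of Guédon, Mendelson, Pajor and Tomczak-Jaegermann [GMPT08], which extends work of Bourgain and Talagrand [Tal98]. We need this consequence: *among any $g$ orthonormal $\pm1$-valued functions on a probability space, there are at least $g/2$ on whose span $\|\cdot\|_{L_2}\le O(\log2g)\,\|\cdot\|_{L_1}$.*

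**Lemma 5.3.** *Every family $\mathcal F$ of $g$ subsets of a finite set $E$ has a subfamily $\mathcal Y$, with $|\mathcal Y|\ge g/2$, that has the following property. Let $G=T\times\mathcal Y$ for a finite set $T$, and let $w:G\to\mathbb R$ vanish on at least half of $G$. Then for some $\sigma\subseteq T$ and $\phi\subseteq E$, the function $\ell(t,y)=\mathbf 1[t\in\sigma]+|y\cap\phi|$ satisfies*
$$\sum_{x\in G}(w_x-1)(-1)^{\ell(x)}=\Omega\Big(\frac{|G|}{\sqrt g\,\log2g}\Big).$$

*Proof.* Obtain $\mathcal Y$ by applying the cited theorem to the characters $\phi\mapsto(-1)^{|y\cap\phi|}$, $y\in\mathcal F$. If $w$ has $n_t$ zeros in row $t$, then
$$O(\log2g)\cdot\mathbb E_\phi\Big|\sum_y(w_{t,y}-1)(-1)^{|y\cap\phi|}\Big|\ge\sqrt{n_t}\ge n_t/\sqrt g.$$
Sum over $t$ and fix a $\phi$ that attains at least the mean. Let $\sigma$ be the set of rows with negative sum. ∎

For Gadgets 2–4, let $\kappa=c_1(j+\log\frac1\epsilon)^2$, with $c_1$ a large constant. Given $\delta\in[2\kappa\epsilon,1/\kappa]$, let $g$ be the largest power of two that is at most $(\delta/(\kappa\epsilon))^2$.

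**Lemma 5.4.** *Let a gadget be indexed by $T\times\mathcal Y$ as in Lemma 5.3, where the sets in $\mathcal Y$ have size $O(j+\log\frac1\epsilon)$. Let its points have a common norm at most $1/2$, and let $\rho\le1/2$. Suppose that for all $\sigma,\phi$ there are at most $h-1$ centers $c$ such that, for all $x\in G$,*
$$\mathrm{dist}^2(x,c)=\tau_c-\delta\,\ell_c(x),\qquad\max_c\ell_c(x)=\ell(x),$$
*with constants $\tau_c\le1/2$. Then every $\epsilon$-coreset of the instance in Lemma 5.2 has size $\gtrsim\nu|T|\delta^2\epsilon^{-2}$.*

*Proof.* It suffices to show that the coreset keeps half of each copy. Suppose it does not, and take $\ell$ from Lemma 5.3. Its maximum $\bar\ell$ is $O(j+\log\frac1\epsilon)$.

Add a spare coordinate on which all points vanish. For an integer $\theta\in[-1,\bar\ell+1]$, use it to raise every $\tau_c$ to $1+\delta\theta$. Add one more center on the spare axis, at distance exactly $1$ from all points. This gives a query under which $x$ pays $\varphi(\ell(x)-\theta)$, where
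$$\varphi(i)=(1-\delta\max\{i,0\})^{z/2}.$$

The second difference $\varphi(i+1)-2\varphi(i)+\varphi(i-1)$ is zero for $i<0$, at most $-\delta/2$ for $i=0$, and $O(\delta^2)$ in absolute value for $1\le i\le\bar\ell$. Let $W_\theta=\sum_{\ell(x)=\theta}(w_x-1)$, and choose $\theta\in[0,\bar\ell]$ maximizing $|W_\theta|$. Two applications of (8) give
$$\big(\delta/2-O(\delta^2\bar\ell)\big)\,|W_\theta|\le8\epsilon|G|.$$
Hence the sum in Lemma 5.3 is at most $32(\bar\ell+1)|G|/(\kappa\sqrt g)$. For large $c_1$ this is a contradiction. ∎

### 5.2 Proof of Theorem 5.1: The Four Gadgets

**Gadget 1.** Assume $h\ge r$, which always holds for $r=1$. If $j$ is fixed and $h<r$, then $k$ is bounded and part 1 follows from part 2, whose proof uses part 1 only for $r=1$.

Put $\kappa'=c_13^r\log(k/\epsilon)$ and $\delta=k(\kappa'\epsilon/k)^{2/(r+1)}$. If $\delta>1$, the claimed bound is $\lesssim S_rk^r\lesssim S_0$, and (9) applies. Otherwise put $q=\lfloor h/r\rfloor\lfloor1/\delta\rfloor$.

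Take $r$ groups of $q$ coordinates and one spare coordinate. Each point misses one coordinate in every group and is zero elsewhere. Specifically, let $T$ be the first group, let $\mathcal F$ consist of the $g=q^{r-1}$ transversals of the other groups, and let the point $(t,y)\in T\times\mathcal Y$ miss $\{t\}\cup y$. Here $\rho=0$.

Split the groups into at most $h$ blocks of size $\lfloor1/\delta\rfloor$. Given a set $V$ of group coordinates, create one center per block. It equals $\sqrt\delta$ on the part of $V$ in its block, vanishes on the other group coordinates, and is brought to norm $1$ using the spare coordinate. For this query $Q_V$,
$$\mathrm{dist}^2(x,Q_V)=1-\delta\,\mathbf 1[M_x\cap V\ne\emptyset].$$
Comparing $V$ with the set of all group coordinates in (8) gives
$$\Big|\sum_x(w_x-1)\,\mathbf 1[M_x\cap V=\emptyset]\Big|\le8\epsilon|G|/\delta.$$

If $V_1,\dots,V_r$ are the parts of $\sigma\cup\phi$ in the groups, then $(-1)^{\ell(x)}=\prod_i(2\cdot\mathbf 1[M_x\cap V_i=\emptyset]-1)$. Expanding the product bounds the sum in Lemma 5.3 by $8\cdot3^r\epsilon|G|/\delta$.

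Since $q\le k/\delta$, we have $\delta\ge\kappa'\epsilon\sqrt g$ and $g\le(k/\epsilon)^2$. So Lemma 5.3 forces the coreset to keep half of each copy. Its size is $\Omega(\nu q^r)\gtrsim S_r(k/\epsilon)^{2r/(r+1)}$, which proves part 1. In particular,
$$N_z(j,k,\epsilon)\gtrsim kS_1/\epsilon. \tag{10}$$

For parts 2, 3 and 4 we take, respectively,
$$\delta=\epsilon^{2/(r+1)}/\kappa,\qquad\delta=S_1^{-1/z}/\kappa,\qquad\delta=k^{-1/3}/\kappa.$$
In each case the claimed bound is at most $kS_1\kappa\delta\epsilon^{-2}$. It therefore follows from (10) if $\delta<2\kappa\epsilon$, and we may assume $\delta\ge2\kappa\epsilon$.

**Gadget 2.** Let $q=\lfloor1/(8\delta)\rfloor$, and let $T$ and $E$ be disjoint sets of $q$ coordinates. Let $\mathcal F$ consist of $g$ subsets of $E$ of size $r-1$. These exist because
$$\binom q{r-1}\ge(q/r)^{r-1}\ge\epsilon^{-2(r-1)/(r+1)}\ge g.$$
The point $(t,y)$ misses $\{t\}\cup y$ and is zero elsewhere, so $\rho=0$. The center $\sqrt\delta\,\mathbf 1_{\sigma\cup\phi}$ has squared distance $\delta|\sigma\cup\phi|-\delta\ell(x)$ from $x$. Lemma 5.4 gives size $\gtrsim S_r\delta\epsilon^{-2}$, which proves part 2.

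**Gadget 3.** Let $q=\lfloor1/(8\delta)\rfloor$, $u=\log_2g$, $\mathcal F=2^{[u]}$ and $T=[q]\times[h-1]$. We use three blocks of coordinates, of lengths $q$, $h-1$ and $u$. Let $0^{(t)}$ be the zero vector with coordinate $t$ missing. The points and centers are
$$x_{t,i,y}=\Big(0^{(t)},\ 2\delta e_i,\ \delta\sqrt u\,(2\cdot\mathbf 1_y-\mathbf 1)\Big),\qquad c_{i'}=\Big(\sqrt\delta\,\mathbf 1_{\sigma_{i'}},\ \frac{e_{i'}}4,\ \frac{\mathbf 1_\phi}{4\sqrt u}\Big),$$
where $\sigma_{i'}=\{t:(t,i')\in\sigma\}$. Expanding the squares gives
$$\mathrm{dist}^2(x_{t,i,y},c_{i'})=\tau_{i'}-\delta\big(\mathbf 1[t\in\sigma_{i'}]+|y\cap\phi|-\mathbf 1[i\ne i']\big), \tag{11}$$
with constants $\tau_{i'}\le1/2$. The bracket is maximized at $i'=i$, where it equals $\ell$.

Here $r=1$ and $\rho=\delta\sqrt{4+u^2}\le\kappa\delta$, so $\nu\rho^z\le1$. Lemma 5.4 gives size $\gtrsim S_1k\delta\epsilon^{-2}$, which proves part 3.

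**Gadget 4.** Now $j=1$ and $z=2$. For $k<4$, part 3 suffices. Otherwise, modify the first block of Gadget 3. Take $q=\lfloor1/(64\delta^2)\rfloor$, replace $0^{(t)}$ by $e_t/4$, and replace $\sqrt\delta\,\mathbf 1_{\sigma_{i'}}$ by $2\delta\,\mathbf 1_{\sigma_{i'}}$. This is essentially the gadget of [HHLX26], and (11) still holds.

Now $r=0$, and we take $O=\{(e_t/4,0,0):t\in[q]\}$. As before, $\rho\le\kappa\delta=k^{-1/3}$. Apply Lemma 5.2 with
$$a=b+1=\lceil k^{1/3}/\kappa^2\rceil,\qquad h=\lfloor k/2\rfloor.$$
Then $(a-1+b)q\le k/2$ and $\nu=a^2\le k^{2/3}$, so its hypotheses hold. Lemma 5.4 gives size $\gtrsim a^2qk\,\delta^2\epsilon^{-2}\gtrsim k^{5/3}\epsilon^{-2}$, which proves part 4. ∎

## 6 Conclusion

Coresets for clustering with missing values need not depend on the number of points or on the dimension. Their optimal size has two terms. The first is forced by the missing patterns alone, even on instances of optimal cost zero. The second arises when those patterns interact with the spread of the points around their centers.

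**Future directions.** Our bounds leave a $\mathrm{poly}(j,k,\log\frac1\epsilon)$ gap when $j$ grows. For fixed $j$ and $z\ne2$, they leave open the exact power of $k$ in the $\epsilon^{-2}$ term. We also do not treat general affine subspaces, the other direction raised in [BJKW21].
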